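\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\P{\mathbb P}
\def\Zp{\mathbb Z_{(p)}}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cO{\mathcal O}
\def\cB{\mathcal B}\def\cS{\mathcal S}\def\cZ{\mathcal Z}
\def\Ku{\mathcal{K}u}\def\vv{\mathbf v}\def\ww{\mathbf w}\def\tH{\widetilde H}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
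\DeclareMathOperator{\pr}{pr}
\def\Db{\mathrm D^{\mathrm b}}\def\cHom{\mathcal Hom}

\begin{document}

\title[Surfaces in moduli spaces of stable objects]{Surfaces in moduli spaces of stable objects and the diagonal of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a fine moduli space of dimension $2n$ of stable objects in the Kuznetsov component of a cubic fourfold $X$. We prove that the defect of the integral Hodge conjecture for cycles of dimension $k\leqslant n/2$ on $M$ depends only on $X$, and we describe it for $k=2$. If $X$ is very general, or very general in a Hassett divisor, the defect for $k=2$ is $0$ or $\Z/2$, and it vanishes exactly when $X$ has universally trivial $\CH_0$.

This gives the integral Hodge conjecture for two-cycles in infinitely many $19$-dimensional families of hyperk\"ahler manifolds of unbounded dimension. It also expresses universal $\CH_0$-triviality through a single class on the Lehn--Lehn--Sorger--van Straten eightfold. We do not decide whether that class is algebraic for very general $X$.
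\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bayer, Lahoz, Macr\`i, Nuer, Perry, and Stellari \cite{BLMNPS} attached to every smooth complex cubic fourfold $X$ an infinite series of hyperk\"ahler manifolds, the moduli spaces of stable objects in its Kuznetsov component $\Ku(X)$. A main reason for studying $\Ku(X)$ is the rationality problem. The very general cubic fourfold is irrational by \cite{KKPY}. It is expected not to be stably rational, but this is open, see \cite{BBPZ}.

For cubic threefolds the stable question was settled in two steps. Voisin \cite{Voi17} showed that $\CH_0$ is universally trivial if and only if the minimal curve class on the intermediate Jacobian is algebraic. Engel, de Gaay Fortman, and Schreieder \cite{EGFS} then showed that in general it is not. This paper carries out the first step for fourfolds, with the moduli spaces of \cite{BLMNPS} in the role of the intermediate Jacobian. We have not been able to carry out the second.

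\subsection*{Minimal classes}
Let $\tH$ be the Mukai lattice of $\Ku(X)$, let $N\subset\tH$ be its lattice of Hodge classes, and let $T=N^\perp$. We write $q$ for the Mukai pairing on $T$. Fix a primitive $\vv\in N$ with $\vv^2=2n-2>0$ and a $\vv$-generic stability condition $\sigma\in\mathrm{Stab}^\dagger(\Ku(X))$. The moduli space $M=M_\sigma(\Ku(X),\vv)$ has dimension $2n$, and there is a Hodge isometry $\mu\colon\vv^\perp\to H^2(M,\Z)$. Let $\delta$ be the positive generator of $(\vv,N)\subset\Z$. If $\delta=1$, then $M$ is a fine moduli space.

A class $\gamma\in H_4(M,\Z)$ defines a symmetric form on $T$,
\[
b_\gamma(s,t)=\int_\gamma\mu(s)\,\mu(t).
\]
We call $\gamma$ \emph{minimal} if it is a Hodge class and $b_\gamma$ is an odd multiple of $q$.

\begin{Thm}\label{thm:minimal}
Let $X$ be any smooth cubic fourfold. Assume that $n\geqslant4$ and that $\delta$ is odd. Then $M$ carries a minimal class, and $X$ has universally trivial $\CH_0$ if and only if some minimal class on $M$ is algebraic.
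\end{Thm}

The theorem applies to the eightfold of \cite{LLSvS} attached to a cubic without planes. Indeed, by \cite{LPZ} this is a moduli space with $n=4$ and $\delta\mid3$.

\subsection*{The integral Hodge conjecture}
For a smooth projective variety $Y$, let $Z_k(Y)$ be the group of Hodge classes in $H_{2k}(Y,\Z)$ modulo the classes of algebraic $k$-cycles. We describe $Z_2(M)$ by two groups of symmetric forms on $T$. Recall that $T$ is also the transcendental lattice of $H^4(X,\Z)$, with the opposite sign.

\begin{Def}\label{def:BS}
Let $\cB(X)$ be the group of even forms on $T$ of the shape $(s,t)\mapsto(es,t)$, where $e$ is a self-adjoint Hodge endomorphism of $\tH$. Let $\cS(X)$ be the group generated by the forms
\[
(s,t)\mapsto\int_\Sigma\Gamma^*s\cdot\Gamma^*t,
\]
where $\Sigma$ is a smooth projective surface and $\Gamma\in\CH^3(\Sigma\times X)$.
\end{Def}

\begin{Thm}\label{thm:defect}
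We have $\cS(X)\subset\cB(X)$, and $\gamma\mapsto b_\gamma$ induces an injective map
\[
Z_2(M)[1/\delta]\longrightarrow\bigl(\cB(X)/\cS(X)\bigr)[1/\delta].
\]
It is an isomorphism if $n\geqslant4$.
\end{Thm}

\begin{Cor}\label{cor:generic}
Assume that $\delta=1$ and that $\End_{\mathrm{Hdg}}(T)=\Z$.
\begin{enumerate}[{\rm (1)}]
\item Twice every Hodge class in $H_4(M,\Z)$ is algebraic.
\item If $X$ has universally trivial $\CH_0$, then $Z_2(M)=0$. In particular, this holds when $X$ lies on a Hassett divisor $\mathcal C_d$ with $4\nmid d$.
\item If $X$ does not have universally trivial $\CH_0$ and $n\geqslant4$, then $Z_2(M)=\Z/2$.
\end{enumerate}
\end{Cor}

The assumption on $T$ holds for the very general cubic and for the very general member of each $\mathcal C_d$. The lattice $N$ always contains $A_2=\langle\boldsymbol\lambda_1,\boldsymbol\lambda_2\rangle$, and $\vv=a\boldsymbol\lambda_1+b\boldsymbol\lambda_2$ has $\delta=1$ whenever $a,b$ are coprime and $3\nmid a^2-ab+b^2$. So the corollary covers infinitely many of the locally complete families of \cite[Corollary~1.8]{BLMNPS}.

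The independence of $\vv$ visible in Theorem~\ref{thm:defect} holds for cycles of every dimension. In Section~\ref{sec:char} we define finitely generated groups $\cZ_k(X)$ from $\Ku(X)$ alone, with no reference to stability.

\begin{Thm}\label{thm:stable}
Let $p$ be a prime not dividing $\delta$, and assume $n\geqslant2k$. Then
\[
\bigoplus_{i=0}^kZ_i(M)\otimes\Zp\;\cong\;\cZ_k(X)\otimes\Zp.
\]
In particular, the groups $Z_k(M)$ are isomorphic for all moduli spaces attached to $X$ with $\delta=1$ and $n\geqslant2k$.
\end{Thm}

\subsection*{Strategy of the proof}
A correspondence between a surface $\Sigma$ and $X$ gives a family of objects of $\Ku(X)$ over $\Sigma$. These objects need not be stable, so they do not define a map to $M$. However, Markman's formula for the diagonal of $M$ is a Chern class which makes sense for any family of complexes. It turns such a family into an algebraic cycle on $M$, without denominators, and the class of this cycle depends only on the characteristic numbers of the family. A count of Betti numbers shows that, in low degree, every system of characteristic numbers comes from a homology class on a projective bundle over $M$. It then remains to determine which systems are realized over surfaces.

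\subsection*{Relation with existing works and open questions}
The closest earlier work is due to Shen. Minimal classes on hyperkähler manifolds were introduced in \cite{Shen16}, with the normalization $b_\gamma=q$; it is shown there that the variety of lines $F(X)$ of a very general cubic has none. In \cite{Shen19}, stable rationality of $X$ is shown to force the algebraicity of an integral Hodge class on $F(X)\times F(X)$. Our results work on a single moduli space and determine the whole defect group. They rely on Voisin's criterion \cite{Voi17}, recalled in Theorem~\ref{thm:Voisin}. For one-cycles, the integral Hodge conjecture on $M$ is due to Mongardi and Ottem \cite{MO}.

The use of the diagonal to generate integral cohomology is due to Ellingsrud--Str\o mme \cite{ES} and Markman \cite{Mar02,Mar07}, and the structure of $H^4$ for $n\geqslant4$ is studied in \cite{Mar10}. Evaluating the same Chern class on a single object not known to lie in $M$ goes back to Mukai's connectedness argument, see \cite{Mar07}. We apply that idea to arbitrary families.

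The main question remains open: we do not know whether case (2) or case (3) of Corollary~\ref{cor:generic} occurs for the very general cubic fourfold. One non-algebraic Hodge class in $H_4(M,\Z)$, for one moduli space as in the corollary, would prove that this cubic is not stably rational.

\subsection*{Structure of the paper}
Section~\ref{sec:setup} collects the results we use. Section~\ref{sec:char} introduces characteristic numbers, Section~\ref{sec:moduli} relates them to cycles on $M$, and Section~\ref{sec:surfaces} treats families over surfaces. The main results are deduced in Section~\ref{sec:proofs}.

\section{Setup, notation, and some terminology}\label{sec:setup}

We work over $\C$. On smooth projective varieties we identify homology with cohomology by Poincar\'e duality, and we omit Tate twists. A class with coefficients in $\Zp$ is \emph{algebraic} if a multiple of it by an integer prime to $p$ is algebraic.

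\subsection*{The Mukai lattice}
Following \cite{AT}, the lattice $\tH\subset K^0_{\mathrm{top}}(X)$ is the right orthogonal of $\cO_X,\cO_X(1),\cO_X(2)$, with pairing $(x,y)=-\chi(x,y)$. It is even and unimodular of rank $24$, and we normalize its Hodge structure to have weight zero. We have $\tH_\Q=N_\Q\oplus T_\Q$, and $T_\Q$ has no nonzero Hodge morphism to $\Q$.

By \cite[Proposition~2.3]{AT}, the Mukai vector identifies $T$ with the transcendental lattice of $H^4(X,\Z)$, and $q$ with the negative of the intersection form. Primitive classes are killed by the hyperplane class $h$. Hence for $t\in T$ the Chern character and the Mukai vector coincide, and we denote both by $t$.

\subsection*{Moduli spaces}
By \cite[Theorem~1.6]{BLMNPS}, every element of $N$ is the class of an object of $\Ku(X)$, and $M$ is a smooth projective variety deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface. The moduli stack is a $\mathbb G_m$-gerbe over $M$, so there is a twisted universal family, and $\mu$ is the associated Mukai homomorphism.

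The cohomology $H^*(M,\Z)$ is torsion free and vanishes in odd degrees \cite{Mar07}. G\"ottsche's formula \cite{Got} gives
\begin{equation}\label{eq:betti}
\sum_kb_{2k}(M)z^k\equiv(1-z)\prod_{j\geqslant1}(1-z^j)^{-24}\pmod{z^{\lfloor n/2\rfloor+1}}.
\end{equation}

\begin{Lem}[{\cite[Lemma~4]{Mar02}}]\label{lem:Markman}
Let $V_0\xrightarrow{g}V_1\xrightarrow{f}V_2$ be a complex of vector bundles on a smooth variety, and let $D$ be a smooth subvariety of even codimension $m\geqslant2$. Assume that the cokernels of $f$ and of $g^\vee$ are line bundles on $D$, and that $V_1-V_0-V_2$ has rank $m-2$. Then $c_m(V_1-V_0-V_2)=[D]$.
\end{Lem}

\subsection*{Decomposition of the diagonal}
The variety $X$ has \emph{universally trivial $\CH_0$} if $\CH_0(X_F)=\Z$ for every field $F\supset\C$. This holds if $X$ is stably rational. The integral Hodge conjecture holds for $X$ itself (\cite{Voi07}; see also \cite[Corollary~29.8]{BLMNPS}).

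\begin{Thm}[{Voisin \cite{Voi17}}]\label{thm:Voisin}
A smooth cubic fourfold $X$ has universally trivial $\CH_0$ if and only if there are smooth projective surfaces $\Sigma_i$, cycles $\Gamma_i\in\CH^3(\Sigma_i\times X)$, and integers $n_i$ such that
\[
\int_X\alpha\beta=\sum_in_i\int_{\Sigma_i}\Gamma_i^*\alpha\cdot\Gamma_i^*\beta\qquad\text{for all }\alpha,\beta\in H^4(X,\Z).
\]
This is the case if $X\in\mathcal C_d$ with $4\nmid d$.
\end{Thm}

\section{Characteristic numbers of families}\label{sec:char}

Let $Z$ be a connected smooth projective variety. A \emph{family over $Z$} is an object $\cF$ of the base change $\Ku(X)_Z\subset\Db(Z\times X)$. Its \emph{class} is the class in $N$ of any fiber. For $x\in\tH$ and any $\cF\in\Db(Z\times X)$ we put
\[
\cF_x=\pr_{Z!}\bigl(\pr_X^*x^\vee\otimes[\cF]\bigr)\in K^0_{\mathrm{top}}(Z).
\]
This is linear in $x$, and it is the class of a perfect complex when $x\in N$.

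Fix bases $x_1,\dots,x_{24}$ and $y_1,\dots,y_{24}$ of $\tH$ with $\chi(x_i,y_j)=\delta_{ij}$. The K\"unneth formula holds for $K^0_{\mathrm{top}}(Z\times X)$, because $K^0_{\mathrm{top}}(X)$ is free and $K^1_{\mathrm{top}}(X)=0$. The class of a family lies in the summand $K^0_{\mathrm{top}}(Z)\otimes\tH$, and therefore
\begin{equation}\label{eq:kunneth}
[\cF]=\sum_i\cF_{x_i}\boxtimes y_i.
\end{equation}

Let $R$ be the polynomial ring over $\Z$ in variables $c_{j,i}$ of degree $2j$, for $j\geqslant1$ and $1\leqslant i\leqslant24$. A family over $Z$ defines a graded ring homomorphism
\[
\rho_\cF\colon R\to H^*(Z,\Z),\qquad c_{j,i}\mapsto c_j(\cF_{x_i}).
\]
Replacing Chern classes by Chern characters identifies $R_\Q$ with $\Sym\bigl(\bigoplus_{j\geqslant1}\tH_\Q\bigr)$, where the $j$-th copy of $x$ is sent by $\rho_\cF$ to $\ch_j(\cF_x)$. This gives each graded piece $R^{2k}$ a Hodge structure. By Riemann--Roch, $\rho_\cF$ is a morphism of Hodge structures.

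\begin{Def}
Let $R_{2k}=\Hom(R^{2k},\Z)$. For a family $\cF$ over $Z$ and $\gamma\in H_{2k}(Z,\Z)$, define
\[
\langle\cF,\gamma\rangle\in R_{2k},\qquad u\mapsto\int_\gamma\rho_\cF(u).
\]
An element of $R_{2k}$ is \emph{algebraic} if it is a finite sum of elements $\langle\cF,\gamma\rangle$ with $\gamma$ algebraic. Such an element is a Hodge class. We let $\cZ_k(X)$ be the group of Hodge classes in $R_{2k}$ modulo the algebraic ones.
\end{Def}

\begin{Lem}\label{lem:constant}
For every family $\cF$ over $Z$ there is a family $\cF'$ over $Z$ of class $\vv$ with $\rho_{\cF'}=\rho_\cF$.
\end{Lem}

\begin{proof}
Choose $A\in\Ku(X)$ whose class is $\vv$ minus the class of $\cF$, and let $\cF'=\cF\oplus(\cO_Z\boxtimes A)$. This changes each $\cF_x$ by a multiple of the trivial line bundle.
\end{proof}

\section{From families of complexes to cycles on moduli spaces}\label{sec:moduli}

Throughout this section we fix an integer $k\geqslant0$ and a prime $p\nmid\delta$.

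\subsection{Untwisting the universal family}
Choose $W\in\Ku(X)$ whose class $\ww$ satisfies $\chi(\ww,\vv)=\delta$. The relative Hom from $W$ to the universal family is a twisted perfect complex of rank $\delta$ on $M$. Represent it by a bounded complex of twisted vector bundles. One of its terms has rank prime to $p$. Taking a direct sum of copies of this term, we obtain a twisted vector bundle $V$ of rank $r>k$ with $p\nmid r$.

Let $\pi\colon P=\P(V)\to M$ be the associated $\P^{r-1}$-bundle. Tensoring the pullback of the universal family with the twisted line bundle $\cO(1)$ gives an untwisted family $\cE$ over $P$. Over the fiber above $[E]\in M$ it restricts to $\cO(1)\boxtimes E$. Set
\[
\xi=c_1(\cE_\ww),\qquad\zeta=c_{r-1}(T_\pi).
\]
Both classes are algebraic, and $\pi_*\zeta=r$. On each fiber $\xi$ is $\delta$ times the hyperplane class. By Leray--Hirsch, $1,\xi,\dots,\xi^{r-1}$ is thus a basis of $H^*(P,\Zp)$ over $H^*(M,\Zp)$. By the definition of the Mukai homomorphism, up to a global sign,
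\begin{equation}\label{eq:mukai}
c_1(\cE_t)=\pi^*\mu(t)\qquad\text{for }t\in T.
\end{equation}

\subsection{Markman's class}
Let $\cF$ be a family of class $\vv$ over $Z$. Write $\cHom(\cE,\cF)\in\Db(P\times Z)$ for the derived Hom along $X$, and set
\[
\kappa(\cF)=c_{2n}\bigl(-[\cHom(\cE,\cF)]\bigr)\in H^{4n}(P\times Z,\Z).
\]
This is an algebraic class.

\begin{Lem}\label{lem:universal}
There are homogeneous elements $\alpha_l,\beta_l\in R$, finite in number and independent of $Z$ and $\cF$, such that
\[
\kappa(\cF)=\sum_l\rho_\cE(\alpha_l)\boxtimes\rho_\cF(\beta_l).
\]
Moreover, $\kappa(\cE)=(\pi\times\pi)^*[\Delta_M]$.
\end{Lem}

\begin{proof}
By \eqref{eq:kunneth},
\[
[\cHom(\cE,\cF)]=\sum_{i,j}\chi(y_i,y_j)\,\cE_{x_i}^\vee\boxtimes\cF_{x_j}.
\]
The Chern classes of sums, duals, and tensor products of virtual bundles are universal integral polynomials in the Chern classes of the factors, depending only on their ranks. Here the ranks are the integers $\chi(x_i,\vv)$. This proves the first claim.

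For the second we follow \cite{Mar02}; see \cite{MZ} for the same argument with Bridgeland stable objects. For $E,E'\in M$, the groups $\Ext^i(E,E')$ vanish outside $0\leqslant i\leqslant2$. Hence $\cHom(\cE,\cE)$ is represented by a complex of vector bundles $V_0\xrightarrow{g}V_1\xrightarrow{f}V_2$ on $P\times P$, and $V_1-V_0-V_2$ has rank $\vv^2=2n-2$.

The cokernel of $g^\vee$ corepresents, after any base change, homomorphisms from the first family to the second. By Serre duality, the cokernel of $f$ does the same in the other direction. A nonzero morphism between stable objects of the same phase is an isomorphism, unique up to a scalar. So both cokernels are locally cyclic. Their scheme-theoretic support is the locus where the two families are locally isomorphic, namely $(\pi\times\pi)^{-1}(\Delta_M)$. This is smooth of codimension $2n$, and Lemma~\ref{lem:Markman} applies.
\end{proof}

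\begin{Prop}\label{prop:projection}
There is a homomorphism $\Pi\colon R_{2k}\to H_{2k}(M,\Z)$ which sends algebraic elements to algebraic classes and satisfies
\[
\Pi\langle\cE,\gamma\rangle=r\,\pi_*\gamma\qquad\text{for all }\gamma\in H_{2k}(P,\Z).
\]
The same holds in every degree smaller than $2k$.
\end{Prop}

\begin{proof}
Define
\[
\Pi(\varphi)=\sum_{\deg\beta_l=2k}\varphi(\beta_l)\,\pi_*\bigl(\zeta\cdot\rho_\cE(\alpha_l)\bigr).
\]
For a family $\cF$ of class $\vv$ over $Z$ and $\gamma\in H_{2k}(Z,\Z)$, Lemma~\ref{lem:universal} gives
\[
\Pi\langle\cF,\gamma\rangle=\pi_*\Bigl(\zeta\cdot\pr_{P*}\bigl(\kappa(\cF)\cdot\pr_Z^*\gamma\bigr)\Bigr).
\]
The right side is algebraic if $\gamma$ is. By Lemma~\ref{lem:constant}, every algebraic element of $R_{2k}$ is a sum of elements of this kind. For $\cF=\cE$, the right side equals $\pi_*(\zeta\cdot\pi^*\pi_*\gamma)=r\,\pi_*\gamma$. The argument applies verbatim in the other degrees.
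\end{proof}

\subsection{Comparison of the defect groups}

\begin{Prop}\label{prop:algebraic}
The map
\[
\Psi\colon H_{2k}(P,\Zp)\to\bigoplus_{i=0}^kH_{2k-2i}(M,\Zp),\qquad\gamma\mapsto\bigl(\pi_*(\xi^i\gamma)\bigr)_i,
\]
is an isomorphism of Hodge structures. For $\gamma\in H_{2k}(P,\Zp)$ the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\gamma$ is algebraic;
\item $\langle\cE,\gamma\rangle\in R_{2k}\otimes\Zp$ is algebraic;
\item all components of $\Psi(\gamma)$ are algebraic.
\end{enumerate}
\end{Prop}

\begin{proof}
By Leray--Hirsch, $\Theta\colon(\gamma_j)_j\mapsto\sum_j\xi^{r-1-j}\pi^*\gamma_j$ is an isomorphism in the opposite direction. The $(i,j)$ entry of $\Psi\Theta$ is multiplication by the algebraic class $\pi_*\xi^{r-1+i-j}$. This is $0$ for $i<j$ and the unit $\delta^{r-1}$ for $i=j$. Hence $\Psi\Theta$ is invertible, and its inverse preserves algebraic classes. This proves the first assertion, and that (3) implies (1). By definition, (1) implies (2).

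Assume (2). After multiplying $\gamma$ by an integer prime to $p$, we can write $\langle\cE,\gamma\rangle=\sum_a\langle\cF_a,\gamma_a\rangle$ with each $\gamma_a$ algebraic. There is an element $u\in R^2$ with $\rho_\cF(u)=c_1(\cF_\ww)$ for every family $\cF$. Therefore
\[
\langle\cE,\xi^i\gamma\rangle=\sum_a\bigl\langle\cF_a,\,c_1((\cF_a)_\ww)^i\,\gamma_a\bigr\rangle.
\]
The right side is algebraic because $\ww\in N$. Proposition~\ref{prop:projection} now gives (3).
\end{proof}

\begin{Prop}\label{prop:stable}
If $n\geqslant2k$, then $\gamma\mapsto\langle\cE,\gamma\rangle$ is an isomorphism of Hodge structures $H_{2k}(P,\Zp)\cong R_{2k}\otimes\Zp$.
\end{Prop}

\begin{proof}
For $y\in H^*(M,\Z)$, Lemma~\ref{lem:universal} gives
\[
r\,\pi^*y=\pr_{2*}\bigl(\kappa(\cE)\cdot\pr_1^*(\zeta\cdot\pi^*y)\bigr)=\sum_l\Bigl(\int_P\zeta\cdot\pi^*y\cdot\rho_\cE(\alpha_l)\Bigr)\rho_\cE(\beta_l).
\]
So the image of $\rho_\cE\otimes\Zp$ contains $\pi^*H^*(M,\Zp)$. It also contains $\xi$, and hence is all of $H^*(P,\Zp)$.

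Since $r>k$, the group $H^{2k}(P,\Zp)$ has rank $\sum_{i\leqslant k}b_{2i}(M)$. By \eqref{eq:betti}, this is the coefficient of $z^k$ in $\prod_j(1-z^j)^{-24}$, which is the rank of $R^{2k}$. The surjection $R^{2k}\otimes\Zp\to H^{2k}(P,\Zp)$ is therefore an isomorphism. Its dual is the map in the statement.
\end{proof}

\section{Families over surfaces}\label{sec:surfaces}

\subsection{Quadratic functions}
For a family $\cF$ and $x=\sum m_ix_i$ we have $c_2(\cF_x)=\rho_\cF(u_x)$, where
\[
u_x=\sum_im_i\,c_{2,i}+\sum_i\binom{m_i}2c_{1,i}^2+\sum_{i<j}m_im_j\,c_{1,i}c_{1,j}.
\]
The monomials appearing here form a basis of $R^4$. Their coefficients form a basis of the group of integer-valued polynomial functions on $\tH$ of degree at most $2$ that vanish at $0$. We identify $R_4$ with this group of functions by $\varphi(x)=\varphi(u_x)$.

Each $\varphi\in R_4$ can be written uniquely as $\varphi(x)=\frac12b_\varphi(x,x)-\ell_\varphi(x)$, with $b_\varphi$ an integral symmetric form and $\ell_\varphi$ a rational linear form. For $\varphi=\langle\cF,\gamma\rangle$,
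\begin{equation}\label{eq:bl}
b_\varphi(x,y)=\int_\gamma c_1(\cF_x)c_1(\cF_y),\qquad\ell_\varphi(x)=\int_\gamma\ch_2(\cF_x).
\end{equation}
An element $\varphi$ is a Hodge class if and only if $b_\varphi$ and $\ell_\varphi$ are.

\begin{Lem}\label{lem:kernel}
The map $\varphi\mapsto b_\varphi|_T$ sends the Hodge classes of $R_4$ onto $\cB(X)$. Every Hodge class in its kernel is algebraic.
\end{Lem}

\begin{proof}
Let $\varphi$ be a Hodge class. Then $\ell_\varphi$ vanishes on $T$, so $b_\varphi|_T$ is even. As $\tH$ is unimodular, $b_\varphi$ is given by a self-adjoint Hodge endomorphism. Thus $b_\varphi|_T\in\cB(X)$.

Conversely, let $e$ define an element of $\cB(X)$. The function $x\mapsto(ex,x)\bmod2$ is linear and vanishes on $T$. Since $\tH/T$ is free, it lifts to a linear form $\ell\colon\tH/T\to\Z$. Then $\varphi(x)=\frac12\bigl((ex,x)-\ell(x)\bigr)$ is a Hodge class with the required image.

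Now let $\varphi$ be a Hodge class with $b_\varphi|_T=0$. For $a\in N$, the linear form $b_\varphi(a,-)$ is a Hodge morphism, so it vanishes on $T$. Hence $b_\varphi(\tH,T)=0$, and $\varphi$ factors through $\tH/T$.

The integral linear forms on $\tH/T$ are exactly the forms $\chi(-,A)$ with $A\in\Ku(X)$. The identity $mm'=\binom{m+m'}2-\binom m2-\binom{m'}2$ shows that $\varphi$ is an integral combination of functions $\binom{\chi(-,A)}2$ and $-\chi(-,A)$. These are the elements $\langle\cF,[\P^2]\rangle$ for the families $\cO_{\P^2}(1)\boxtimes A$ and $\cO_{\mathrm{pt}}\boxtimes A$ over $\P^2$.
\end{proof}

\subsection{Complexes and correspondences}
Let $\Sigma$ be a connected smooth projective surface, and let $\cG\in K_0(\Sigma\times X)$. Since $h\cdot t=0$ for $t\in T$, Riemann--Roch gives
\begin{equation}\label{eq:ch3}
c_1(\cG_t)=\pr_{\Sigma*}\bigl(\ch_3(\cG)\cdot\pr_X^*t\bigr)\quad\text{in }H^2(\Sigma,\Q).
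\end{equation}
The coefficient of $c_3$ in $\ch_3$ is $\frac12$. As the prime $2$ is the one that matters, we have to show that this map is nevertheless induced by an integral cycle. We use the following known fact, whose proof we recall.

\begin{Lem}\label{lem:CH2}
Let $F=\C(\Sigma)$. Then $\CH^i(X)\to\CH^i(X_F)$ is surjective for $i\leqslant2$.
\end{Lem}

\begin{proof}
This is clear for $i\leqslant1$. For $m>0$, the theorem of Merkurjev--Suslin gives an exact sequence \cite[Section~3]{CT}
\[
0\to H^1(X_F,\mathcal K_2)/m\to N^1H^3(X_F,\mu_m^{\otimes2})\to\CH^2(X_F)[m]\to0,
\]
where $N^1$ denotes the kernel of restriction to the generic point. By the K\"unneth formula,
\[
H^3(X_F,\mu_m^{\otimes2})=H^3(F,\mu_m^{\otimes2})\oplus(F^*/m)\cdot h.
\]
The first summand injects into the cohomology of the generic point, because $X_F$ is smooth and has a rational point. The second comes from $H^1(X_F,\mathcal K_2)$. Hence $\CH^2(X_F)$ is torsion free.

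Let $z\in\CH^2(X_F)$. Extend it to $\Sigma\times X$, and let $z_0\in\CH^2(X)$ be its restriction to a closed fiber. Then $z-z_0$ is algebraically trivial over $\overline F$. Since $X$ is rationally connected and $H^3(X,\Q)=0$, it is torsion by \cite[Theorem~1]{BS}. Therefore $z=z_0$.
\end{proof}

\begin{Lem}\label{lem:S}
The map $\varphi\mapsto b_\varphi|_T$ sends the algebraic elements of $R_4$ onto $\cS(X)$.
\end{Lem}

\begin{proof}
By resolution of singularities, the algebraic elements are generated by the $\langle\cF,[\Sigma]\rangle$ with $\Sigma$ a smooth projective surface. By \eqref{eq:bl}, it suffices to show that the maps $T\to H^2(\Sigma,\Q)$ of the form $t\mapsto c_1(\cF_t)$ are exactly the maps $\Gamma^*$ with $\Gamma\in\CH^3(\Sigma\times X)$.

Given $\Gamma=\sum n_j\Gamma_j$, take an object of class $\sum n_j[\cO_{\Gamma_j}]$, and let $\cF$ be its projection to $\Ku(X)_\Sigma$. The projection changes the class by terms $B\boxtimes\cO_X(i)$, which contribute nothing to \eqref{eq:ch3}. Hence $c_1(\cF_t)=\Gamma^*t$.

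Conversely, let $\cF$ be a family over $\Sigma$. The graded pieces of the filtration of $K_0(X_F)$ by codimension of support are quotients of the groups $\CH^i(X_F)$. By Lemma~\ref{lem:CH2}, there is $A\in K_0(X)$ such that $[\cF_F]-A_F$ is supported in codimension at least $3$. Taking closures and using the localization sequence, we can write
\[
[\cF]=\pr_X^*A+\sum_jn_j[\cO_{\Gamma_j}]+\cG'+\cG''\quad\text{in }K_0(\Sigma\times X).
\]
Here the $\Gamma_j$ have codimension $3$, the class $\cG'$ is supported in codimension at least $4$, and $\cG''$ is supported on $D\times X$ for a curve $D\subset\Sigma$.

The terms $\pr_X^*A$ and $\cG'$ contribute nothing to \eqref{eq:ch3}. The class $c_1(\cG''_t)$ vanishes on $\Sigma\setminus D$, so it lies in the span of the components of $D$. A Hodge morphism from $T_\Q$ to this span is zero. Thus $c_1(\cF_t)=\Gamma^*t$ with $\Gamma=\sum n_j\Gamma_j$.
\end{proof}

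Lemmas~\ref{lem:kernel} and~\ref{lem:S} together give the following.

\begin{Prop}\label{prop:Z2}
We have $\cS(X)\subset\cB(X)$, and $\varphi\mapsto b_\varphi|_T$ induces an isomorphism $\cZ_2(X)\cong\cB(X)/\cS(X)$.\qed
\end{Prop}

\subsection{The form $q$}
Since $\tH$ is even, $q$ belongs to $\cB(X)$.

\begin{Prop}\label{prop:q}
We always have $2q\in\cS(X)$. We have $q\in\cS(X)$ if and only if $X$ has universally trivial $\CH_0$.
\end{Prop}

\begin{proof}
Let $\alpha\colon H^*(X,\Z)\to H^{*-2}(F(X),\Z)$ be the map induced by the universal line. Let $g$ be the Pl\"ucker class, and let $c$ be the class of the surface of lines in a smooth hyperplane section. For $s,t\in T$ we have $\int g^2\alpha(s)\alpha(t)=6q(s,t)$ by \cite{BD}. We also have $c\cdot\alpha(t)=0$, because $t$ restricts to zero on a hyperplane section.

If $L\subset X$ is a line, Schubert calculus gives $3\alpha[L]=\alpha(h^3)=g^2-c$. So the algebraic two-cycle $\alpha[L]$ induces the form $2q$. Pulling back the universal line to resolutions of its components shows that $2q\in\cS(X)$.

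If $X$ has universally trivial $\CH_0$, then $q\in\cS(X)$ by Theorem~\ref{thm:Voisin}. Conversely, assume $q\in\cS(X)$. Then there are $\Sigma_i,\Gamma_i,n_i$ for which the two sides of the identity in Theorem~\ref{thm:Voisin} agree on $T$. Their difference is a symmetric Hodge form on $H^4(X,\Z)$ which vanishes on $T$. As in Lemma~\ref{lem:kernel}, it factors through $H^4(X,\Z)/T$.

Since $H^4(X,\Z)$ is unimodular, this difference is an integral combination of forms $(x,y)\mapsto(a\cdot x)(a\cdot y)$, with $a$ an integral Hodge class. Each such $a$ is algebraic. The corresponding form is realized by the surface $\P^2$ and the cycle $\P^1\times a\in\CH^3(\P^2\times X)$. Theorem~\ref{thm:Voisin} now applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose $P$ as in Section~\ref{sec:moduli}. By Proposition~\ref{prop:algebraic}, the group $Z_k(P)\otimes\Zp$ is isomorphic to $\bigoplus_{i\leqslant k}Z_i(M)\otimes\Zp$. By Propositions~\ref{prop:algebraic} and~\ref{prop:stable}, it is also isomorphic to $\cZ_k(X)\otimes\Zp$.

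If $\delta=1$, this holds for every prime $p$. A finitely generated abelian group is determined by its localizations, and such groups can be cancelled from direct sums. The last assertion follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
It suffices to argue after localizing at each prime $p\nmid\delta$. Choose $P$ as in Section~\ref{sec:moduli}, with $k=2$. By \eqref{eq:mukai} and \eqref{eq:bl},
\begin{equation}\label{eq:compat}
b_{\langle\cE,\gamma'\rangle}|_T=b_{\pi_*\gamma'}\qquad\text{for all }\gamma'\in H_4(P,\Zp).
\end{equation}
Let $\gamma\in H_4(M,\Zp)$ be a Hodge class, and put $\gamma'=r^{-1}\zeta\cdot\pi^*\gamma$. This is a Hodge class with $\pi_*\gamma'=\gamma$. Hence $b_\gamma\in\cB(X)\otimes\Zp$, and $\gamma$ is algebraic if and only if $\gamma'$ is. By Proposition~\ref{prop:algebraic}, this happens exactly when $\langle\cE,\gamma'\rangle$ is algebraic. By Proposition~\ref{prop:Z2} and \eqref{eq:compat}, that is equivalent to $b_\gamma\in\cS(X)\otimes\Zp$. So the map is well defined and injective.

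Assume $n\geqslant4$. By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:stable}, every element of $\cB(X)\otimes\Zp$ equals $b_{\langle\cE,\gamma'\rangle}|_T$ for some Hodge class $\gamma'\in H_4(P,\Zp)$. By \eqref{eq:compat}, it equals $b_\gamma$ for the Hodge class $\gamma=\pi_*\gamma'$. This proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The last paragraph shows that $\gamma\mapsto b_\gamma$ maps the Hodge classes in $H_4(M,\Z[1/\delta])$ onto $\cB(X)[1/\delta]$. So there is an integral Hodge class $\gamma$ with $b_\gamma=\delta^aq$ for some $a\geqslant0$. As $\delta$ is odd, $\gamma$ is minimal.

If $X$ has universally trivial $\CH_0$, then $q\in\cS(X)$ by Proposition~\ref{prop:q}. By Theorem~\ref{thm:defect}, the minimal class $\delta^{a'}\gamma$ is algebraic for some $a'\geqslant0$.

Conversely, if some minimal class is algebraic, Theorem~\ref{thm:defect} shows that an odd multiple of $q$ lies in $\cS(X)$. Since $2q\in\cS(X)$, we get $q\in\cS(X)$, and we conclude by Proposition~\ref{prop:q}.
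\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Every Hodge endomorphism of $\tH$ preserves $T$, and by assumption acts on it by an integer. Hence $\cB(X)=\Z q$. By Proposition~\ref{prop:q}, the group $\cS(X)$ is $\Z q$ if $X$ has universally trivial $\CH_0$, and $2\Z q$ otherwise. All three statements follow from Theorems~\ref{thm:defect} and~\ref{thm:Voisin}.
\end{proof}

\end{document}
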